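\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{hyp}[1]{\begin{itemize}\item[{\bf #1}]}{\end{itemize}}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\X{\mathbb X}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\un{\mathbf 1}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\hF{\widehat F}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp regularity exponents in the Central Limit Theorem\\
for Stochastic Approximation with controlled Markov noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Central Limit Theorem (CLT) for a stochastic approximation sequence on the event that it converges to a given target $\theta_\star$. The mean field need only be differentiable at $\theta_\star$, the step sizes need not be square summable, and the condition on the remainder is necessary as well as sufficient for the linearization behind the CLT.

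We then determine how regular in the parameter a controlled Markov chain has to be. In general it suffices that the solution of the Poisson equation has modulus of continuity $o(\delta^{1/2})$. For geometrically ergodic chains with spread-out noise, a modulus $o(\delta^{1/4})$ for the kernel, in total variation, is enough. So is the bound $o(|\theta-\theta_\star|^{1/2})$ at the target alone, with no continuity elsewhere. Explicit examples show that none of these three $o$'s can be replaced by $O$.
\end{abstract}

\tableofcontents

\section{Introduction}

A Stochastic Approximation (SA) algorithm looks for a root of a function $h$ through a recursion
\begin{equation}\label{eq:SA}
\theta_{n+1}=\theta_n+\gamma_{n+1}\bigl(h(\theta_n)+e_{n+1}+r_{n+1}\bigr),
\end{equation}
with deterministic step sizes $\gamma_n$, martingale increments $e_n$ and remainders $r_n$. There may be several roots. We fix one, $\theta_\star$, and study
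\[
z_n=\gamma_n^{-1/2}(\theta_n-\theta_\star)\qquad\text{on the event}\qquad \Gamma=\{\lim_n\theta_n=\theta_\star\},
\]
assumed to have positive probability. Conditions for convergence are not discussed here; see \cite{BMP,KY,FMSV}.

Extending Pelletier \cite{Pel}, Fort \cite[Theorem 2.1]{Fort} proved that $z_n$ is asymptotically mixed Gaussian given $\Gamma$. That theorem requires $h\in C^2$, $\sum\gamma_n^2<\infty$, moments of order $2+\tau$, and bounds on sums of remainders over the whole past. Our first aim is to remove these requirements. Theorem~\ref{th:main} does so, and identifies the exact condition on $r_n$ under which $z_n$ follows its linear martingale part.

Our second and principal aim concerns noise generated by a Markov chain whose kernel depends on $\theta_n$. With independent noise, it has been known since Sacks \cite{Sacks} that regularity at the single point $\theta_\star$ suffices. The Markovian theory asks for much more. In \cite[Section 4]{Fort} the solution of the Poisson equation is H\"older in $\theta$ with exponent larger than $1/2$, and Borkar et al.\ \cite{BCDKM} work under Lipschitz conditions. We show that continuity is not enough, and we find the critical exponents. The following holds for all step sizes $\gamma_n=\gamma_\star n^{-a}$, $0<a\le1$, with the usual lower bound on $\gamma_\star$ when $a=1$.
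\begin{enumerate}[(i)]
\item In the framework of \cite{Fort} the critical exponent is $1/2$ (Theorem~\ref{th:half}).
\item For spread-out noise, with kernels compared in total variation, it is $1/4$. Under a condition imposed at $\theta_\star$ only, it is $1/2$, and the kernel may then be discontinuous at every other point (Theorem~\ref{th:quarter}).
\end{enumerate}
In each case the CLT holds under the $o$ condition and can fail under the $O$ condition (Proposition~\ref{pr:sharp}). To our knowledge, (ii) is the first general CLT for controlled chains that goes below the H\"older exponent $1/2$.

Section~\ref{sec:general} contains the general theorem and Section~\ref{sec:markov} treats controlled chains. In both we give the assumptions, compare them with earlier work, and state the results. The proofs are in Section~\ref{sec:proofs}.

\section{A general Central Limit Theorem}\label{sec:general}

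\subsection{Assumptions}

The sequences in \eqref{eq:SA} are $\R^d$-valued and adapted to a filtration $\{\F_n\}$, and $h$ is measurable.

\begin{hyp}{C1}
$h(\theta_\star)=0$ and $h$ is differentiable at $\theta_\star$. The largest real part of the eigenvalues of $A=\nabla h(\theta_\star)$ is $-L<0$.
\end{hyp}
\begin{hyp}{C2}
$\gamma_n>0$, $\gamma_n\to0$, $\sum_n\gamma_n=\infty$, and $\gamma_n^{-1}\log(\gamma_{n-1}/\gamma_n)\to\kappa\in[0,2L)$.
\end{hyp}

Put $\gamma_0=\gamma_1$, $t_n=\gamma_1+\dots+\gamma_n$ and $B=A+\frac\kappa2\Id$. Fix $\lambda\in(0,L-\kappa/2)$ and let $\alpha_{k,n}=\gamma_ke^{-\lambda(t_n-t_k)}$. For sequences $a$ and $x$ define
\[
\N_n(a)=\sum_{k=1}^n\alpha_{k,n}\Bigl|\sum_{j=k}^na_j\Bigr|,\qquad
\M_n(x)=|x_n|+\sum_{k=1}^n\alpha_{k,n}|x_{k-1}|.
\]
A random sequence $a$ is called \emph{negligible} if $\N_n(a)\un_\Gamma\to0$ in probability.

\begin{hyp}{C3}
\begin{enumerate}[(a)]
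\item $U_k=\E[e_ke_k^T|\F_{k-1}]$ is a.s.\ finite and $\E[e_k|\F_{k-1}]=0$.
\item $\{\gamma_k(U_k-U_\star)\}$ is negligible for some random positive semidefinite matrix $U_\star$.
\item $\{\gamma_k\E[|e_k|^2\un_{\gamma_k|e_k|^2>\varepsilon}|\F_{k-1}]\}$ is negligible for every $\varepsilon>0$.
\end{enumerate}
\end{hyp}
\begin{hyp}{C4}
$\{\sqrt{\gamma_k}\,r_k\}$ is negligible.
\end{hyp}

\subsection{Comments on the assumptions}\label{sec:comments}

Condition C2 allows $\gamma_n=\gamma_\star n^{-a}$ for every $a\in(0,1)$, for $a=1$ if $2L\gamma_\star>1$, and even $\gamma_n=1/\log(n+1)$.

Negligibility is easy to check. Call an integer interval $(k,l]$ a \emph{window} if $t_l-t_k\le1$. By Lemma~\ref{le:window}, a sequence is negligible if its sums over windows tend to $0$ in $L^1$ as $k\to\infty$, on events that cover $\Gamma$ up to an arbitrarily small probability. By C2, for $q>0$ and $j$ in a window $(k,l]$,
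\begin{equation}\label{eq:slow}
C^{-1}\gamma_k\le\gamma_j\le C\gamma_k,\qquad \sum_{i=k+1}^l|\gamma_i^q-\gamma_{i-1}^q|\le C\gamma_k^q .
\end{equation}
Egorov's theorem and summation by parts then give two rules, in which convergence is either almost sure on $\Gamma$ or in $L^1$ on such events.
\begin{itemize}
\item If $b_k\to0$, then $\{\gamma_kb_k\}$ is negligible.
\item If $\gamma_n^q\sum_{k\le n}b_k\to0$, then $\{\gamma_k^qb_k\}$ is negligible.
\end{itemize}
The first rule covers the terms $D^{(1)}$ and $r^{(1)}$ of \cite{Fort}, and derives C3(c) from a moment of order $2+\tau$. The second covers $D^{(2)}$ and $r^{(2)}$. Hence the hypotheses of \cite[Theorem 2.1]{Fort} imply C1--C4.

Some of these relaxations are known separately. The closest result is that of Zhang \cite[Theorem 2.3]{Zhang}, who assumes differentiability at $\theta_\star$ only and a Lindeberg condition, for $\gamma_n=1/n$ and a single target. It too is contained in Theorem~\ref{th:main}. A Lindeberg variant of Fort's theorem appears in \cite{ZKL}. Steps that are not square summable are treated by weak convergence methods in \cite[Chapter 10]{KY} and by moment bounds in \cite{LM}. For pathwise rates, necessary and sufficient noise conditions are given in \cite{CWK}.

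\subsection{Main result}

Define the linear martingale part by $\zeta_0=0$ and $\zeta_n=(\Id+\gamma_nB)\zeta_{n-1}+\sqrt{\gamma_n}\,e_n$. Let $\Sigma$ solve $B\Sigma+\Sigma B^T=-U_\star$.

\begin{theo}\label{th:main}
Assume C1, C2 and C3. Then C4 holds if and only if $\M_n(z-\zeta)\un_\Gamma\to0$ in probability. In that case, for every event $E$ and every $t\in\R^d$,
\begin{equation}\label{eq:CLT}
\lim_n\E\bigl[\un_{E\cap\Gamma}\,e^{it^Tz_n}\bigr]=\E\bigl[\un_{E\cap\Gamma}\,e^{-t^T\Sigma t/2}\bigr].
\end{equation}
\end{theo}

\paragraph{Sketch of the proof.}
As in \cite{Fort}, we compare $z$ with $\zeta$ and approximate $\Gamma$ by adapted events. As in \cite{Zhang}, the nonlinearity of $h$ is absorbed into a random matrix. The main tool is a pathwise two-sided estimate: for a stable linear recursion with input $a$ and output $x$, the quantities $\N_n(a)$ and $\M_n(x)$ are comparable.

\section{Application to controlled Markov chains}\label{sec:markov}

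Let $K_\theta(x,dx'dy)$ be a probability kernel from a measurable space $\X$ to $\X\times\R^d$, jointly measurable in $(\theta,x)$. We consider an adapted process $(\theta_n,X_n,Y_n)$ such that
\begin{equation}\label{eq:model}
\begin{gathered}
\P\bigl((X_{n+1},Y_{n+1})\in\cdot\,\big|\F_n\bigr)=K_{\theta_n}(X_n,\cdot),\\
\theta_{n+1}=\theta_n+\gamma_{n+1}Y_{n+1}\quad\text{for all large $n$, a.s.\ on }\Gamma .
\end{gathered}
\end{equation}
This includes $Y_{n+1}=H(\theta_n,X_{n+1})$, with or without extra observation noise, and algorithms with finitely many random truncations. Write $Q_\theta$ for the $x'$-marginal of $K_\theta$, $\bar H_\theta(x)=\int yK_\theta(x,dx'dy)$, and $\|f\|_V=\sup|f|/V$. A subscript $\star$ stands for $\theta_\star$.

\subsection{Assumptions}

There are two alternative sets of assumptions. In both, $V:\X\to[1,\infty)$ is measurable and $\theta,\theta'$ range over a ball centred at $\theta_\star$. The first set is stated through Poisson equations, whose solutions are jointly measurable.

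\begin{hyp}{A1}
\begin{enumerate}[(a)]
\item There are $g_\theta$ and $h(\theta)$ with $g_\theta-Q_\theta g_\theta=\bar H_\theta-h(\theta)$ and $|g_\theta|^2\le CV$.
\item The covariance matrix $F_\theta(x)$ of $y+g_\theta(x')$ under $K_\theta(x,\cdot)$ is finite. There are $\hF_\theta$ and $\bar F(\theta)$ with $\hF_\theta-Q_\theta\hF_\theta=F_\theta-\bar F(\theta)$ and $|\hF_\theta|\le CV$. Moreover $\|\hF_\theta-\hF_\star\|_V\to0$ as $\theta\to\theta_\star$, and $\bar F(\theta_n)\to U_\star:=\bar F(\theta_\star)$ a.s.\ on $\Gamma$.
\item For every $\varepsilon>0$ there are $m$ and nonincreasing events $E_k\in\F_k$, $k\ge m$, such that $\P(\Gamma\setminus\bigcap_kE_k)<\varepsilon$ and the variables $(V(X_{k+1})+|Y_{k+1}|^2)\un_{E_k}$ are uniformly integrable.
\end{enumerate}
\end{hyp}
\begin{hyp}{A2}
$\|g_\theta-g_{\theta'}\|_{V^{1/2}}\le\omega(|\theta-\theta'|)$, where $\omega(\delta)=o(\delta^{1/2})$ as $\delta\to0$.
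\end{hyp}

The second set bears on the kernel itself. The \emph{frozen chain} is the process $(X_n,Y_n)$ driven by $K_\star$. Total variation is the total mass norm, so that singular laws are at distance $2$.

\begin{hyp}{K1}
\begin{enumerate}[(a)]
\item $Q_\star$ has an invariant law $\pi$ with $\pi(V^2)<\infty$, and $\|Q_\star^kf-\pi(f)\|_{V^2}\le C\tau^k\|f\|_{V^2}$ for some $\tau<1$.
\item $\sup_xV(x)^{-1}\int|y|^2\un_{|y|\ge R}\,K_\star(x,dx'dy)\to0$ as $R\to\infty$.
\end{enumerate}
\end{hyp}
\begin{hyp}{K2}
There are $m_0\ge1$ and $r_0\in(0,1)$ with the following property. For $|w|\le r_0$ and $|c_i-1|\le r_0$, under the frozen chain with $X_0\sim\pi$, the laws of $(X_0,X_{m_0},\sum_{i=1}^{m_0}c_iY_i)$ and $(X_0,X_{m_0},w+\sum_{i=1}^{m_0}c_iY_i)$ are at distance at most $2-r_0$.
\end{hyp}

With the weights $W_{1/2}=V^{1/2}(x')+|y|$, $W_1=V(x')+|y|^2$ and $W_2=V^2(x')$, set
\[
\|K_\theta-K_{\theta'}\|=\max_{p\in\{1/2,1,2\}}\ \sup_x\ V(x)^{-p}\int W_p\ d\,|K_\theta(x,\cdot)-K_{\theta'}(x,\cdot)| .
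\]
\begin{hyp}{K3}
$\|K_\theta-K_{\theta'}\|\le\omega\bigl(|\theta-\theta'|+|\theta-\theta_\star|^2\bigr)$, where $\omega(\delta)=o(\delta^{1/4})$ as $\delta\to0$.
\end{hyp}
Under K1 and K3, $Q_\theta$ is a small perturbation of $Q_\star$ for $\theta$ near $\theta_\star$. It then has a unique invariant law $\pi_\theta$, and the mean field is $h(\theta)=\pi_\theta(\bar H_\theta)$.

\subsection{Comments on the assumptions}

The hypotheses of \cite[Section 4]{Fort} imply A1 and A2, with $V=V_1^2+V_2$ in the notation used there. They also require $H$ to be bounded and $a>\max(1/2,1/(1+\bar\tau))$, where $1+\bar\tau$ is the order of a moment of $V_2$. Neither restriction is needed here.

Later work obtains more from smoother data: convergence of moments \cite{BCDKM,LM}, two time scales \cite{HDE,WZ}, and rates of Gaussian approximation for uncontrolled chains \cite{KS,CQZ}. We do not address those questions. For discontinuous dynamics, \cite{FMSV} proves almost sure convergence.

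Condition K2 is our meaning of ``spread out''. It holds with $m_0=1$ if $Y_1$ contains an independent additive noise with a density. Condition K3 holds in each of the two cases
\begin{equation}\label{eq:cases}
\|K_\theta-K_{\theta'}\|=o(|\theta-\theta'|^{1/4})\ \text{uniformly},\qquad\text{or}\qquad\|K_\theta-K_\star\|=o(|\theta-\theta_\star|^{1/2}).
\end{equation}
For the second case, note that $\theta$ and $\theta'$ are within $2\sqrt\delta$ of $\theta_\star$ when $\delta=|\theta-\theta'|+|\theta-\theta_\star|^2\le1$.

For example, let $\X$ be finite, $Q_\star$ irreducible and aperiodic, and $Y_{n+1}$ equal to $H(\theta_n,X_{n+1})$ plus an independent nondegenerate Gaussian noise. Then K1 and K2 hold, and it is enough to check \eqref{eq:cases} for the entries of $Q_\theta$ and $H(\theta,\cdot)$.

\subsection{Main results}

\begin{theo}\label{th:half}
Consider \eqref{eq:model} and assume C1, C2, A1 and A2. Then \eqref{eq:CLT} holds. In particular, $z_n$ converges in law under $\P(\cdot|\Gamma)$ to the centred Gaussian law with covariance $\Sigma$.
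\end{theo}

\begin{theo}\label{th:quarter}
Consider \eqref{eq:model} and assume C1, C2, K1, K2 and K3. Then A1 holds, $U_\star=\pi(F_\star)$ is positive definite, and the conclusion of Theorem~\ref{th:half} holds.
\end{theo}

\begin{prop}\label{pr:sharp}
Let $\gamma_n=\gamma_\star n^{-a}$ with $0<a\le1$, and $\gamma_\star>1/2$ if $a=1$. In each of the following cases there is an algorithm \eqref{eq:model} with $h(\theta)=-\theta$ and $\theta_n\to0$ a.s.\ for which $z_n$ does not converge in law to the centred Gaussian law with covariance $\Sigma$.
\begin{enumerate}[(i)]
\item A1 holds with $V=1$, and $|g_\theta-g_{\theta'}|\le|\theta-\theta'|^{1/2}$.
\item $\X$ has four points, K1 and K2 hold, $\|K_\theta-K_{\theta'}\|\le C|\theta-\theta'|^{1/4}$ and $\|K_\theta-K_0\|\le C|\theta|^{1/2}$.
\item (For $a<2/3$.) $\X$ has two points, K1 holds, $U_\star$ is positive definite, and $\|K_\theta-K_{\theta'}\|\le C|\theta-\theta'|^{1/2}$.
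\end{enumerate}
\end{prop}

Thus A2 and both conditions in \eqref{eq:cases} are sharp for every $a$, and K2 cannot be dropped from Theorem~\ref{th:quarter}. We leave open the critical exponent for lattice noise when $a\ge2/3$.

\paragraph{Sketch of the proof of Theorem~\ref{th:quarter}.}
The Poisson decomposition of \cite{BMP} leaves the remainder $d_n=g_{\theta_n}(X_n)-g_{\theta_{n-1}}(X_n)$. Its size is only $o(\gamma_n^{1/4})$, while C4 needs $o(\gamma_n^{1/2})$ on average. But $d_n$ is a finite difference in $\theta$. We show that a shift of $\theta_n$ by one step changes the law of $(\theta_n,X_n)$ by only $O(\gamma_n^{1/4})$ in total variation, and a summation by parts then supplies the missing factor.

Measuring the regularity of a law by finite differences, through comparison with frozen coefficients, is an idea of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}. Here $d_n$ itself perturbs the comparison, so the two estimates have to be closed together. Examples (ii) and (iii) are inspired by ratchet effects \cite{But} and Parrondo's games \cite{HA}.

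\section{Proofs}\label{sec:proofs}

\subsection{Notations}

We take $\theta_\star=0$. The letter $C$ denotes a constant that may change, $\|\cdot\|_p$ is the $L^p$ norm, and $Z$ is a standard Gaussian vector. The sum $\sum_{k\le j}\alpha_{k,n}$ is comparable to $e^{-\lambda(t_n-t_j)}$. Hence, for $b_k\ge0$,
\begin{equation}\label{eq:pos}
C^{-1}\sum_{k\le n}\alpha_{k,n}b_k\le\N_n(\gamma b)\le C\sum_{k\le n}\alpha_{k,n}b_k .
\end{equation}
Write $h(\theta)=A(\theta)\theta$, with $A(\theta)=A+(h(\theta)-A\theta)\theta^T/|\theta|^2$ and $A(0)=A$. Then
\begin{equation}\label{eq:z}
z_n=(\Id+\gamma_nB_n)z_{n-1}+\sqrt{\gamma_n}(e_n+r_n),
\end{equation}
where $\Id+\gamma_nB_n=\sqrt{\gamma_{n-1}/\gamma_n}\,(\Id+\gamma_nA(\theta_{n-1}))$. By C1 and C2, $B_n\to B$ on $\Gamma$, and uniformly on any event where $\theta_n\to0$ uniformly.

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Tightness.}
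By C3(b) and \eqref{eq:pos}, $\sum_{j\le n}\alpha_{j,n}\tr U_j$ is tight on $\Gamma$. Fix $n$ and $R$, and let $J_k$ be the indicator of $\{\sum_{j\le k}\alpha_{j,n}\tr U_j\le R\}\in\F_{k-1}$. Then
\[
\E\Bigl|\sum_{j=k}^n\sqrt{\gamma_j}\,e_jJ_j\Bigr|^2\le Re^{\lambda(t_n-t_k)},\qquad\text{so}\qquad\E\,\N_n(\sqrt\gamma\,eJ)\le C\sqrt R .
\]
Thus $\N_n(\sqrt\gamma\,e)$ is tight on $\Gamma$. By Lemma~\ref{le:rec}, so is $\M_n(\zeta)$.

\paragraph{The equivalence.}
Let $a'_n=\gamma_n(B_n-B)\zeta_{n-1}$. By \eqref{eq:pos}, for each fixed $k_0$,
\[
\N_n(a')\le o(1)+C\sup_{k>k_0}|B_k-B|\ \M_n(\zeta),
\]
so $a'$ is negligible. The sequence $x=z-\zeta$ satisfies $x_n=(\Id+\gamma_nB_n)x_{n-1}+\sqrt{\gamma_n}r_n+a'_n$. Lemma~\ref{le:rec}, applied pathwise on $\Gamma$, gives the equivalence. It remains to prove \eqref{eq:CLT} for $\zeta_n$.

\paragraph{Limiting variance.}
We have $\zeta_n=\sum_k\sqrt{\gamma_k}\Psi_{k,n}e_k$, where $\Psi_{k,n}=\prod_{j=k+1}^n(\Id+\gamma_jB)$ has norm at most $Ce^{-\lambda(t_n-t_k)}$. The matrices $D_n=\sum_k\gamma_k\Psi_{k,n}U_k\Psi_{k,n}^T-\Sigma$ satisfy
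\[
D_n=(\Id+\gamma_nB)D_{n-1}(\Id+\gamma_nB)^T+\gamma_n(U_n-U_\star)+\gamma_n^2B\Sigma B^T .
\]
The eigenvalues of $D\mapsto BD+DB^T$ have real parts below $-\lambda$. Lemma~\ref{le:rec} and C3(b) give $D_n\un_\Gamma\to0$ in probability.

\paragraph{Conclusion.}
Let $\Gamma_k=\{\P(\Gamma|\F_k)>1/2\}$, so that $\un_{\Gamma_k}\to\un_\Gamma$ a.s. Consider the martingale difference array $\un_{\Gamma_{k-1}}\sqrt{\gamma_k}\,t^T\Psi_{k,n}e_k$, $k\le n$. Since $\Psi_{k,n}\to0$ for fixed $k$, its sum differs from $\un_\Gamma t^T\zeta_n$ by $o(1)$ a.s., and its conditional variance tends to $\un_\Gamma t^T\Sigma t$ in probability. The conditional Lindeberg condition follows from C3(c) and \eqref{eq:pos}. Stopping row $n$ just before its conditional variance exceeds $n$ makes it square integrable without changing these limits. For such an array, adapted to a fixed filtration, the sums converge stably to the centred Gaussian mixture with the limiting variance \cite[Corollary 3.1]{HH}. This is \eqref{eq:CLT}. \qed

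\subsection{Proof of Theorem~\ref{th:half}}\label{sec:half}

By Egorov's theorem we may enlarge $m$ and shrink the events in A1(c) so that, on $E_k$,
\begin{equation}\label{eq:Ek}
|\theta_k|\le\eta_k\qquad\text{and}\qquad\theta_k=\theta_{k-1}+\gamma_kY_k ,
\end{equation}
where $\eta_k\downarrow0$ is deterministic and $\eta_m$ is small. Put
\[
e_j=Y_j+g_{\theta_{j-1}}(X_j)-g_{\theta_{j-1}}(X_{j-1})-h(\theta_{j-1})
\]
when $\theta_{j-1}$ is in the ball of A1, and $e_j=0$ otherwise. Extend $h$ by $0$ outside the ball and define $r_j$ by \eqref{eq:SA}. Then C3(a) holds. On $E_j$, for $j>m$,
\begin{equation}\label{eq:r}
r_j=g_{\theta_{j-1}}(X_{j-1})-g_{\theta_j}(X_j)+d_j,\qquad d_j=g_{\theta_j}(X_j)-g_{\theta_{j-1}}(X_j).
\end{equation}

The variables $|e_j|^2\un_{E_{j-1}}$ are uniformly integrable, which gives C3(c). For C3(b), write on $E_j$
\begin{align*}
U_j-U_\star={}&\bigl[\bar F(\theta_{j-1})-U_\star\bigr]+\bigl[(\hF_{\theta_j}-\hF_{\theta_{j-1}})(X_j)\bigr]+\bigl[\hF_{\theta_{j-1}}(X_{j-1})-\hF_{\theta_j}(X_j)\bigr]\\
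&+\bigl[\hF_{\theta_{j-1}}(X_j)-Q_{\theta_{j-1}}\hF_{\theta_{j-1}}(X_{j-1})\bigr].
\end{align*}
The first two brackets fall under the first rule of Section~\ref{sec:comments}, and the third under the second rule. The fourth, multiplied by $\un_{E_{j-1}}$, is a uniformly integrable martingale difference $\xi_j$. Truncating at level $R$, its sum over a window satisfies
\[
\E\Bigl|\sum\gamma_j\xi_j\Bigr|\le R\Bigl(\sum\gamma_j^2\Bigr)^{1/2}+2\sup_j\E\bigl[|\xi_j|\un_{|\xi_j|>R}\bigr].
\]
So these sums tend to $0$ in $L^1$, and C3 holds.

The telescoping part of $\sqrt{\gamma_j}r_j$ is negligible by the second rule. So far only A1 has been used, and C4 is reduced to the negligibility of $\{\sqrt{\gamma_j}d_j\}$. Under A2, on $E_j$ we have $|d_j|\le o(1)(\gamma_j|Y_j|V(X_j))^{1/2}$ with a deterministic $o(1)$. Hence $\gamma_j^{-1/2}d_j\un_{E_j}\to0$ in $L^1$, and Theorem~\ref{th:main} applies. \qed

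\subsection{Preliminary results on a localized chain}

Assume C1 and K1--K3. We first check A1.

By H\"older's inequality, K1(a) also holds for the weights $V^{1/2}$ and $V$, with a larger $\tau$. Let $\Pi f=\pi(f)$. Then $\Id-Q_\star+\Pi$ is invertible for both norms, and by a Neumann series so is $\Id-Q_\theta+\Pi$ for small $\theta$. Set
\[
g_\theta=(\Id-Q_\theta+\Pi)^{-1}\bar H_\theta,\qquad\hF_\theta=(\Id-Q_\theta+\Pi)^{-1}F_\theta .
\]
These solve the Poisson equations with $h(\theta)=\pi(g_\theta)$ and $\bar F(\theta)=\pi(\hF_\theta)$, and
\begin{equation}\label{eq:gK}
\|g_\theta-g_{\theta'}\|_{V^{1/2}}+\|\hF_\theta-\hF_{\theta'}\|_V\le C\|K_\theta-K_{\theta'}\| .
\end{equation}
This gives A1(a) and (b).

For a large fixed $k$ we have $Q_\star^kV^2\le V^2/4+C$. By K3 this persists, with $1/2$ in place of $1/4$, for $k$ steps driven by any adapted parameters in a small ball. So for such a chain started at $x$, enlarging $\tau<1$ again,
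\begin{equation}\label{eq:mom}
\|V(X_j)\|_2\le C(1+\tau^jV(x)).
\end{equation}
A1(c) follows from \eqref{eq:mom}, K1(b) and K3, with $E_k=\{V(X_m)\le R\}\cap\{|\theta_j|\le\eta_j,\ m\le j\le k\}$ for suitable $m$, $R$ and $\eta_j\downarrow0$.

If $t^TU_\star t=0$ with $t\ne0$, then $t^T(Y_1+\dots+Y_{m_0})=t^T(g_\star(X_0)-g_\star(X_{m_0}))$ a.s.\ for the stationary frozen chain. A small shift in the direction $t$ then contradicts K2. Hence $U_\star$ is positive definite.

\paragraph{The localized chain.}
Let $\rho>0$ be small and $0<\gamma\le\rho^2$. Let $c_j$ be numbers with $|c_j-1|\le C\gamma^{1/4}$ and $|c_{j+1}-c_j|\le C\gamma$. For $s\in\R^d$, let $[s]$ be the projection of $\gamma s$ on the closed ball of radius $\rho$. Define
\[
(X_j,Y_j)\sim K_{[S_{j-1}]}(X_{j-1},\cdot),\qquad S_j=S_{j-1}+c_jY_j ,
\]
started from a point $(S_0,X_0)$, and put $v=V(X_0)$. Let $\mu_j$ be the law of $(S_j,X_j)$ and $P_j$ the $j$-th transition operator. Let $P_j^\star$ be the same operator with $K_\star$ in place of $K_{[s]}$. Set
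\[
d_j=g_{[S_j]}(X_j)-g_{[S_{j-1}]}(X_j),\qquad f_j(s,x)=\E[d_{j+1}|S_j=s,X_j=x].
\]
The constants below do not depend on $\rho$, $\gamma$ or the starting point.

Write $\br w=1\vee|w|$ and $\Delta_w\phi(s,x)=\phi(s+w,x)-\phi(s,x)$. Gradients are taken in $s$. Put
\[
\epsilon_\rho=\sup_{0<\delta\le3\rho}\delta^{-1/4}\omega(\delta),\qquad\epsilon=\epsilon_\rho\sqrt\rho ,
\]
so that $\epsilon_\rho\to0$ as $\rho\to0$. We have $|[s+w]-[s]|+|[s]|^2\le\min(2\rho^2\br w,3\rho)$. Hence K3 and C1 give
\begin{equation}\label{eq:hol}
\|K_{[s+w]}-K_{[s]}\|\le2\epsilon\br w^{1/4},\qquad\|K_{[s]}-K_\star\|\le\rho^{1/4},\qquad|h([s])|\le C\rho .
\end{equation}
With \eqref{eq:gK} and \eqref{eq:mom}, it follows that $|f_j|\le C\epsilon V$ and $\|d_j\|_2\le C\epsilon v$. The regularity of $\mu_j$ is measured by
\[
M_j=\sup_w\ \sup_{|\phi|\le V}\ \br w^{-2/3}|\mu_j(\Delta_w\phi)|\ \le\ Cv .
\]

\begin{lemma}\label{le:young}
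Let $\psi:\R^d\to\R$ satisfy $|\psi|\le1$ and $|\nabla\psi|\le1/\ell$, with $1\le\ell\le\infty$. Then
\[
|\mu_j(\psi f_j)|\le C\epsilon\bigl(M_j+v\epsilon+v\ell^{-2/3}\bigr).
\]
\end{lemma}

\begin{proof}
Let $g^{0}(s,x')=g_{[s]}(x')$ and $g^{i+1}(s,x')=\E\,g^{i}(s+2^iZ,x')$. Put
\[
\Phi_i(s,x',y)=g^i(s+c_{j+1}y,x')-g^i(s,x').
\]
By \eqref{eq:gK} and \eqref{eq:hol}, $|\nabla g^i|\le C\epsilon2^{-3i/4}V^{1/2}$ for $i\ge1$. So $|\Phi_i|\le C\epsilon2^{-3i/4}W_1$, and this bound also holds for $i=0$. Telescoping gives $\Phi_0=-\sum_{i\ge0}\E\,\Delta_{2^iZ}\Phi_i$, and $f_j=\int\Phi_0\,dK_{[s]}$.

Suppose $|\Phi|\le W_1$ and let $\phi(s,x)=\psi(s)\int\Phi(s,x',y)K_{[s]}(x,dx'dy)$. Then $|\phi|\le CV$ and, by \eqref{eq:hol},
\[
\Bigl|\psi(s)\int\Delta_w\Phi\,dK_{[s]}-\Delta_w\phi\Bigr|\le C(\epsilon+\ell^{-2/3})\br w^{2/3}V .
\]
Therefore $|\mu_j(\psi f_j)|\le C\epsilon(M_j+v\epsilon+v\ell^{-2/3})\sum_i2^{-3i/4}2^{2i/3}$, and the series converges.
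\end{proof}

\begin{prop}\label{pr:reg}
Let $\Lambda_n=(n+1)^{-1/3}+\sqrt\rho$. For small $\rho$ and all $n$,
\[
M_n\le Cv\Lambda_n\qquad\text{and}\qquad|\mu_n(f_n)|\le C\epsilon v\Lambda_n .
\]
\end{prop}

\begin{proof}
The second bound follows from the first by Lemma~\ref{le:young} with $\psi=1$. Let $\bar M_n=\max_{n/2\le j\le n}M_j$. We prove that, for all $|\phi|\le V$ and all $w$, with $\ell=\br w$,
\begin{equation}\label{eq:key}
|\mu_n(\Delta_w^2\phi)|\le\ell^{2/3}\bigl(\tfrac15\bar M_n+Cv\Lambda_n\bigr).
\end{equation}
This suffices. Indeed $2\Delta_w=\Delta_{2w}-\Delta_w^2$ and $2-2^{2/3}>2/5$, so \eqref{eq:key} gives $M_n\le\frac12\bar M_n+Cv\Lambda_n$. Also $\Lambda_j\le2^{1/3}\Lambda_n$ for $j\ge n/2$. Hence the finite number $M^*=\sup_nM_n/\Lambda_n$ satisfies $M^*\le2^{-2/3}M^*+Cv$.

The left side of \eqref{eq:key} is at most $Cv$. We may therefore assume that $\ell^{2/3}\Lambda_n$ is below any fixed constant. Thus $n/\ell^2$ is as large as we wish, and
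\begin{equation}\label{eq:ell}
\ell\le\rho^{-3/4},\qquad\epsilon\ell^{1/3}\le\rho^{1/4}.
\end{equation}

Let $k$ be fixed and $|\phi|\le V$. By \eqref{eq:hol}, commuting $\Delta_w$ with $P_{j-k+1}\cdots P_j$ costs at most $C_k\epsilon\ell^{1/4}V$. Replacing each $P_i$ by $P_i^\star$ costs at most $C_k\rho^{1/4}V$. Hence
\begin{equation}\label{eq:back}
|\mu_j(\Delta_w\phi)|\le\ell^{2/3}\Bigl\{\bigl(\|P^\star_{j-k+1}\cdots P_j^\star\phi\|_V+C_k\rho^{1/4}\bigr)M_{j-k}+C_k\epsilon v\Bigr\}.
\end{equation}

\emph{Step 1: bounded $\ell$.} Let $\ell_0$ be any fixed number. For $\ell\le\ell_0$ and small $\rho$, \eqref{eq:key} follows from \eqref{eq:back}, applied to $\Delta_w\phi/2$, and Lemma~\ref{le:frozen}(b).

It remains to treat $\ell\ge\ell_0$ for an $\ell_0$ of our choice. Call a quantity \emph{admissible} if, for every $\delta>0$, it is bounded by $\ell^{2/3}(\delta\bar M_n+C_\delta v\Lambda_n)$ once $\ell$ is large enough and $\rho$ is small enough. By \eqref{eq:back} and Lemma~\ref{le:frozen}(a), for $3n/4\le j\le n$,
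\begin{equation}\label{eq:cent}
\mu_j(\Delta_w\psi)\ \text{is admissible if}\ \ |\psi|+\ell|\nabla\psi|\le CV\ \text{ and }\ \pi(\psi(s,\cdot))=0\text{ for all }s .
\end{equation}

\emph{Step 2: reduction to a smooth function of $s$.} Let $\phi^\circ(s,x)=\E\,\phi(s+\sigma\ell Z,x)$, so that $\phi-\phi^\circ=-\E\,\Delta_{\sigma\ell Z}\phi$. When $\sigma\ell\ge1$,
\[
|\mu_n(\Delta_w^2(\phi-\phi^\circ))|\le C\sigma^{2/3}\ell^{2/3}M_n .
\]
Fix $\sigma$ so that $C\sigma^{2/3}\le1/20$. Let $\bar\phi(s)=\pi(\phi^\circ(s,\cdot))$. By \eqref{eq:cent}, $\mu_n(\Delta_w^2(\phi^\circ-\bar\phi))$ is admissible.

Let $k=\lceil R\ell^2\rceil\le n/4$. Define $u_n=\Delta_w\bar\phi$ and
\[
u_j(s)=\E\,u_{j+1}(s+c_{j+1}U_\star^{1/2}Z),\qquad n-k\le j<n .
\]
Then $|\nabla^iu_j|\le C\ell^{-i}$ for $i\le3$. Since $U_\star$ is positive definite, $|u_{n-k}|\le C|w|/\sqrt k$. Fix $R$ so that $|u_{n-k}|\le1/20$. With $\tilde u_j=\Delta_wu_j$ we get $|\mu_{n-k}(\tilde u_{n-k})|\le\ell^{2/3}\bar M_n/20$. So \eqref{eq:key} follows once $\mu_n(\tilde u_n)-\mu_{n-k}(\tilde u_{n-k})$ is shown to be admissible.

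\emph{Step 3: a corrected test function.} Put
\[
\hat u_j(s,x)=\tilde u_j(s)+c_{j+1}\,g_{[s]}(x)\cdot\nabla\tilde u_j(s).
\]
We have $g_{[s]}\cdot\nabla\tilde u_j=\Delta_w(g_{[\cdot]}\cdot\nabla u_j)+O(\epsilon\ell^{-3/4}V)$ and $|g_{[\cdot]}\cdot\nabla u_j|\le CV/\ell$. So $\mu_j(\hat u_j-\tilde u_j)$ is admissible. Since $k=O(\ell^2)$, it is enough to show that $\ell^2\mu_j(P_{j+1}\hat u_{j+1}-\hat u_j)$ is admissible, uniformly in $j$.

Write $c=c_{j+1}$. For $u$, and likewise for $\tilde u$, define
\begin{gather*}
T_1=u_{j+1}(s+cy)-u_j(s)-cy\cdot\nabla u_j(s),\qquad T_2=\nabla u_{j+1}(s+cy)-\nabla u_j(s),\\
\mathcal R^\theta u(s,x)=\int\bigl(T_1+c\,g_\theta(x')\cdot T_2\bigr)K_\theta(x,dx'dy).
\end{gather*}
Then $|T_1|\le C\ell^{-2}\br y^2$ and $|T_2|\le C\ell^{-1}\min(1,\br y/\ell)$. The Poisson equation gives
\begin{equation}\label{eq:ito}
P_{j+1}\hat u_{j+1}-\hat u_j=\mathcal R^{[s]}\tilde u+c\bigl(h([s])+f_j\bigr)\cdot\nabla\tilde u_j+O\bigl((\epsilon\ell^{-7/4}+\gamma\ell^{-1})V\bigr).
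\end{equation}
The first error is the integral of $c(g_{[s+cy]}-g_{[s]})(x')\cdot T_2$, for which we use $|T_2|\le C\ell^{-7/4}\br y^{3/4}$. The second comes from $c_{j+2}-c_{j+1}$.

Apply $\ell^2\mu_j$ to \eqref{eq:ito}. By \eqref{eq:ell}, the error and the term in $h$ contribute at most
\[
Cv(\epsilon\ell^{1/4}+\gamma\ell+\rho\ell)\le Cv\ell^{2/3}\sqrt\rho .
\]
By Lemma~\ref{le:young}, the term in $f_j$ contributes at most $C\epsilon\ell(M_j+v\epsilon+v\ell^{-2/3})$. This is admissible, again by \eqref{eq:ell}.

\emph{Step 4: the second order term.} The operator $\mathcal R^\theta$ commutes with translations in $s$, and $|\mathcal R^\theta u-\mathcal R^{\theta'}u|\le C\ell^{-2}\|K_\theta-K_{\theta'}\|V$. Hence
\begin{equation}\label{eq:R}
\mathcal R^{[s]}\tilde u=\Delta_w(\mathcal R^{[\cdot]}u)+O(\epsilon\ell^{-7/4}V),\qquad
\mathcal R^{[s]}u=\mathcal R^\star u+O(\rho^{1/4}\ell^{-2}V).
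\end{equation}
By Taylor's formula and the definition of $u_j$, with $\vartheta=\min(1,\br y/\ell)$,
\[
T_1=\tfrac{c^2}2\tr\bigl((yy^T-U_\star)\nabla^2u_j\bigr)+O(\ell^{-2}\br y^2\vartheta),\qquad
T_2=c\,\nabla^2u_j\,y+O(\ell^{-2}\br y\vartheta).
\]
Then K1(b) and the Cauchy--Schwarz inequality give, as $\ell\to\infty$,
\[
\mathcal R^\star u=\tfrac{c^2}2\tr\bigl(\Upsilon(x)\nabla^2u_j(s)\bigr)+o(\ell^{-2})V,
\]
where $\Upsilon(x)=\int\bigl(yy^T+yg_\star(x')^T+g_\star(x')y^T\bigr)K_\star(x,dx'dy)-U_\star$. The identity $U_\star=\pi(F_\star)$ says exactly that $\pi(\Upsilon)=0$. So \eqref{eq:cent} applies to $\ell^2\tr(\Upsilon\nabla^2u_j)$. The rest of $\ell^2\mathcal R^{[\cdot]}u$ has $V$-norm $o(1)+O(\rho^{1/4})$, and is handled by the definition of $M_j$. By \eqref{eq:R}, $\ell^2\mu_j(\mathcal R^{[s]}\tilde u)$ is admissible.
\end{proof}

\begin{prop}\label{pr:block}
Let $N=\lceil\gamma^{-3/4}\rceil$. For small $\rho$ the following hold.
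\begin{enumerate}[(i)]
\item For $n\le N$ and deterministic $|a_j|\le2$, $\ \bigl\|\sum_{j=1}^na_jd_j\bigr\|_2\le C\epsilon_\rho N(\rho+\sqrt\gamma\,v)$.
\item If $\gamma|S_0|\le\rho/4$, then $\P(\max_{j\le N}\gamma|S_j|>\rho/2)\le Cv^2\gamma^{5/4}\rho^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use a dyadic argument in the manner of Peligrad and Utev \cite{PU}. Proposition~\ref{pr:reg}, for the chain restarted at time $i$, gives
\[
\Bigl|\E\Bigl[\sum_{j=i+1}^{i+n}a_jd_j\Big|\F_i\Bigr]\Bigr|\le C\epsilon V(X_i)(n^{2/3}+n\sqrt\rho).
\]
Let $\sigma(n)$ be the supremum of $\|\sum a_jd_j\|_2$ over intervals of length at most $n$. Split an interval in two and centre the second half conditionally on the first. Orthogonality gives
\[
\sigma(2n)\le\sqrt2\,\sigma(n)+C\epsilon v(n^{2/3}+n\sqrt\rho).
\]
Since $\sigma(1)\le C\epsilon v$ and $2/3>1/2$, we get $\sigma(N)\le C\epsilon v(N^{2/3}+N\sqrt\rho)\le C\epsilon_\rho N\rho v$.

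Use this bound conditionally from time $k=\lceil\gamma^{-1/4}\rceil$. By \eqref{eq:mom}, the factor $v$ is then replaced by $\|V(X_k)\|_2\le C(1+\sqrt\gamma\,v)$. The first $k$ terms contribute at most $Ck\epsilon v\le C\epsilon_\rho N\sqrt\gamma\,v$.

(ii) Let $\widehat V=\sum_{k\ge0}(Q_\star^kV-\pi(V))$, so that $|\widehat V|\le CV$. For $|\theta|\le\rho$ small, $V/2\le\pi(V)+\widehat V-Q_\theta\widehat V$. Summing along the chain shows that $\sum_{j<N}V(X_j)$ is at most $CN$ plus a variable of $L^2$ norm at most $C\sqrt Nv$.

Decompose $Y_j$ as in \eqref{eq:r} into $h([S_{j-1}])+f_{j-1}(S_{j-1},X_{j-1})$, a martingale difference and a telescoping term. The bound $|f_j|\le C\epsilon V$ and Doob's inequality give
\[
\max_{j\le N}\gamma|S_j-S_0|\le C\gamma N(\rho+\epsilon)+\Xi,\qquad\|\Xi\|_2\le C\gamma\sqrt Nv\le C\gamma^{5/8}v .
\]
Since $\gamma N\le2\sqrt\rho$, the first term is at most $\rho/8$ for small $\rho$. Chebyshev's inequality concludes.
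\end{proof}

\subsection{Proof of Theorem~\ref{th:quarter}}

We return to the process \eqref{eq:model} and to the notation of Section~\ref{sec:half}, with $m$ large. We know that A1 holds and that $\sup_k\E[V^2(X_k)\un_{E_k}]<\infty$. It remains to show that $\{\sqrt{\gamma_j}d_j\}$ is negligible. Below, $\varepsilon_k$ denotes deterministic sequences decreasing to $0$.

\paragraph{One block.}
Fix $k\ge m$ and condition on $\F_k$, on the event $E_k$. Let $\gamma=\gamma_k$, $N=\lceil\gamma^{-3/4}\rceil$, $v=V(X_k)$ and $k<l\le k+N$. By C2, the weights $c_j=\gamma_{k+(j\wedge N)}/\gamma$ meet the requirements of the localized chain. Put $\rho_i=2^i\max(2|\theta_k|,\sqrt\gamma)$.

Split $E_l$ according to the least $i\ge0$ such that $\max_{k\le j\le l}|\theta_j|\le\rho_i$. By \eqref{eq:Ek}, only radii $\rho_i\le\max(2\eta_k,\sqrt\gamma)$ occur, so there are $O(\log(1/\gamma))$ pieces. While it follows the recursion and stays in the ball of radius $\rho_i$, the process $(\theta_{k+j}/\gamma,X_{k+j})$ has the transitions of the localized chain with $\rho=\rho_i$. So the expectation of a nonnegative functional on the $i$-th piece is at most the corresponding expectation for that chain. For $i\ge1$ we have $|\theta_k|\le\rho_i/4$, and the path leaves the ball of radius $\rho_i/2$. Proposition~\ref{pr:block} and the Cauchy--Schwarz inequality give
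\begin{align*}
\E\Bigl[\un_{E_l}\Bigl|\sum_{j=k+1}^l\sqrt{\gamma_j/\gamma}\;d_j\Bigr|\,\Big|\F_k\Bigr]
&\le\varepsilon_kN\Bigl(\rho_0+\sqrt\gamma\,v+\sum_{i\ge1}(\rho_i+\sqrt\gamma\,v)\frac{v\gamma^{5/8}}{\rho_i}\Bigr)\\
&\le C\varepsilon_kN\bigl(|\theta_k|+\sqrt\gamma\,v^2\bigr).
\end{align*}

\paragraph{Conclusion.}
Let $\bar z_n=\E[|z_n|\un_{E_n}]$, which is finite. By \eqref{eq:slow}, a window $(k,l]$ is a union of at most $C/(\gamma N)$ blocks of the above kind. Therefore
\begin{equation}\label{eq:dwin}
\E\Bigl[\un_{E_l}\Bigl|\sum_{j=k+1}^l\sqrt{\gamma_j}\,d_j\Bigr|\Bigr]\le\varepsilon_k\Bigl(1+\max_{m\le j<l}\bar z_j\Bigr).
\end{equation}
Write \eqref{eq:z} as $z_j=(\Id+\gamma_jB)z_{j-1}+a_j$, with $a_j=\sqrt{\gamma_j}(e_j+r_j)+\gamma_j(B_j-B)z_{j-1}$. The martingale and telescoping parts of $a$ have window sums bounded in $L^1$ on $E_l$, and $|B_j-B|\le\varepsilon_j$ on $E_j$. Together with \eqref{eq:dwin}, the window sums of $a$ are bounded in $L^1$ on $E_l$ by $C+\varepsilon_k\max_{m\le j<l}\bar z_j$. Lemma~\ref{le:rec}, applied to $z_j\un_{j\ge m}$ with the constant matrix $B$, and Lemma~\ref{le:window} give
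\[
\bar z_n\le C+o(1)\max_{m\le j<n}\bar z_j .
\]
Hence $\sup_n\bar z_n<\infty$. By \eqref{eq:dwin} and Lemma~\ref{le:window}, $\{\sqrt{\gamma_j}d_j\}$ is negligible. \qed

\subsection{Proof of Proposition~\ref{pr:sharp}}

In all three examples $\theta_0=0$, there is no truncation, and
\[
Y_{n+1}=-\theta_n+D_{n+1}+I_n .
\]
Here $D_n$ are martingale differences bounded in every $L^p$, and $I_n$ is adapted and uniformly bounded. Let $b_n=\E[I_n|\F_{n-1}]$, with $b_0=I_0$. The coefficients $B_n$ in \eqref{eq:z} are deterministic scalars tending to $B=\kappa/2-1<0$. Burkholder's inequality gives, for $p\ge2$,
\begin{equation}\label{eq:ex}
\|z_n\|_p\le C_p+C\sum_{k\le n}\alpha_{k,n}\gamma_k^{-1/2}\|b_{k-1}\|_p .
\end{equation}
If $\|b_n\|_p=O(\gamma_n^{1/4})$ for all $p$, then $\|\theta_n\|_p=O(\gamma_n^{1/4})$ for all $p$, and $\theta_n\to0$ a.s.\ by the Borel--Cantelli lemma. Taking expectations in \eqref{eq:z} also shows that
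\begin{equation}\label{eq:mean}
\gamma_n^{-1/2}\E b_n\to\bar b\quad\Longrightarrow\quad\E z_n\to\bar b/|B| .
\end{equation}
Below, $Z_n$ are independent standard real Gaussian variables.

\paragraph{(i)}
Take $\X=\R$, $X_{n+1}=\theta_n$, $D_n=Z_n$ and $I_n=1\wedge|\theta_n-X_n|^{1/2}$. Then A1 holds with $V=1$, $g_\theta(x)=1\wedge|\theta-x|^{1/2}$, $h(\theta)=-\theta$ and $F_\theta=1$. By \eqref{eq:ex}, $\theta_n$ and $Y_n$ are bounded in every $L^p$. Since $I_n=1\wedge(\gamma_n|Y_n|)^{1/2}$, \eqref{eq:ex} then shows that $z_n$ is bounded in every $L^p$. So $Y_n-Z_n\to0$ in $L^2$, and \eqref{eq:mean} holds with $\bar b=\E|Z_1|^{1/2}>0$. By uniform integrability, $z_n$ has no centred limit law.

\paragraph{(ii)}
Let $X_n$ be i.i.d.\ uniform on $\{\pm1,\pm i\}$ and independent of the $Z_n$. For real $\theta$ put
\[
G(\theta)=(1\wedge|\theta|)^{1/2}e^{i/\theta},\qquad G(0)=0 .
\]
This function is H\"older of order $1/4$. To see it for $|\theta'|\le|\theta|\le1$, use the bound on $|G|$ if $|\theta-\theta'|\ge\theta^2/2$, and $|G'|\le C|\theta|^{-3/2}$ otherwise. Take
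\[
D_{n+1}=Z_{n+1}+\re\bigl(\bar X_{n+1}G(\theta_n)\bigr),\qquad I_n=\im\bigl(\bar X_nG(\theta_n)\bigr).
\]
Then $h(\theta)=-\theta$, $U_\star=1$, and the stated kernel conditions hold with $V=1$. Changing $X_n$ moves $\theta_n$ by at most $2\gamma_n$. Hence $|b_n|\le C\gamma_n^{1/4}$, and $\theta_n\to0$ a.s.

Write $\gamma=\gamma_n$, $\theta=\theta_{n-1}$ and $G_\gamma(t)=\E\,G(t+\gamma Z)$. Then $|G'_\gamma|\le C\gamma^{-3/4}$ and $|G_\gamma''|\le C\gamma^{-7/4}$, and
\[
b_n=\frac14\sum_{x\in\X}\im\Bigl(\bar x\,G_\gamma\bigl(\theta+\gamma(I_{n-1}-\theta)+\gamma\re(\bar xG(\theta))\bigr)\Bigr).
\]
Expand to first order in $\gamma\re(\bar xG(\theta))$, and use $|I_{n-1}|\le|G(\theta)|\le1\wedge|\theta|^{1/2}$. This gives
\[
b_n=\tfrac\gamma2\im\bigl(\overline{G(\theta)}\,G_\gamma'(\theta)\bigr)+O(\gamma^{1/4}|\theta|).
\]
Since $\gamma G_\gamma'(t)=\E[ZG(t+\gamma Z)]$, we obtain with $\theta=\sqrt\gamma\,z$
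\[
\gamma^{-1/2}b_n=\beta_\gamma(z)+O(\gamma^{1/4}|z|),\qquad
\beta_\gamma(z)=\frac1{2\sqrt\gamma}\im\Bigl(\overline{G(\sqrt\gamma z)}\ \E\bigl[ZG(\sqrt\gamma z+\gamma Z)\bigr]\Bigr).
\]
Here $|\beta_\gamma(z)|\le C|z|^{1/2}$, so \eqref{eq:ex} shows that $z_n$ is bounded in $L^2$. As $\gamma\to0$, locally uniformly in $z$,
\[
\beta_\gamma(z)\longrightarrow\beta(z)=\frac{|z|}2\im\E\bigl[Ze^{-iZ/z^2}\bigr]=-\frac1{2|z|}e^{-1/(2z^4)},\qquad\beta(0)=0 .
\]
Suppose that $z_n$ converged in law to $\sqrt\Sigma Z$. Then $\E z_n\to0$, while \eqref{eq:mean} would hold with $\bar b=\E\beta(\sqrt\Sigma Z)<0$. This is a contradiction.

\paragraph{(iii)}
Identify $\R^2$ with $\mathbb C$. Choose times $n_j$ such that $\ell_j=\gamma_{n_j}$ satisfies $\ell_{j+1}/\ell_j\to0$. The lacunary series
\[
G=\sum_jG_j,\qquad G_j(t)=\ell_j^{1/2}\bigl(e^{i\pi t/(2\ell_j)}-1\bigr),
\]
is bounded and H\"older of order $1/2$. Let $X_n$ be i.i.d.\ uniform signs, and
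\[
Y_{n+1}=X_{n+1}-X_n+4\xi_{n+1}.
\]
Each coordinate of $\xi_{n+1}$ is a uniform sign plus an unbiased random rounding, to the neighbouring integers, of the corresponding coordinate of $\frac14(X_nG(\re\theta_n)-\theta_n)$. All these draws are conditionally independent. Then $h(\theta)=-\theta$, $U_\star=16\,\Id$, $\tr\Sigma=16$, and the stated kernel conditions hold with $V=1$.

Here $I_n=X_n(G(\re\theta_n)-1)$. Changing $X_n$ moves $\theta_n$ by $2\gamma_n$, so $|b_n|\le C\sqrt{\gamma_n}$. Thus $z_n$ is bounded in every $L^p$, and the CLT would force $\E|z_n|^2\to16$.

Fix $T$, and let $\ell=\ell_j$ and $n_j\le n\le n_j'=n_j+\lfloor T/\ell\rfloor$. Define
\[
\varphi_n=\re\theta_n/\ell-X_n,\qquad\chi_n=ie^{i\pi\varphi_n/2}.
\]
Then $X_nG_j(\re\theta_n)=\sqrt\ell(\chi_n-X_n)$. The other terms of $G$ contribute $O(\ell\,\ell_{j-1}^{-1/2}+\ell_{j+1}^{1/2})=o(\sqrt\ell)$ to $b_n$. Modulo $4$,
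\[
\varphi_n-\varphi_{n-1}\equiv(1/\ell-1/\gamma_n)\re(\theta_n-\theta_{n-1}).
\]
The factor $1/\ell-1/\gamma_n$ is monotone and $O(n_j^{2a-1})$. Summation by parts gives $\|\chi_n-\chi_{n_j}\|_2=O(n_j^{3a/2-1})$, which tends to $0$ because $a<2/3$. So $\gamma_n^{-1/2}b_n-\chi_{n_j}\to0$ in $L^2$, uniformly in $n$.

Now iterate \eqref{eq:z} from $n_j$ to $n'_j$. The terms $X_{n+1}-X_n$ telescope, and the martingale differences $X_nG(\re\theta_n)-b_n$ tend to $0$ in $L^2$. Therefore
\[
z_{n'_j}=e^{-T}z_{n_j}+(1-e^{-T})\chi_{n_j}+\Theta_j+o_{L^2}(1),
\]
where $\E[\Theta_j|\F_{n_j}]=0$ and $\E|\Theta_j|^2\to16(1-e^{-2T})$. Since $|\chi_{n_j}|=1$, letting $T\to\infty$ gives $\limsup_n\E|z_n|^2\ge17$. \qed

\subsection{Technical lemmas}

\begin{lemma}\label{le:rec}
Let $x_n=(\Id+\gamma_nB_n)x_{n-1}+a_n$, where $B_n$ converges to a matrix whose eigenvalues have real parts below $-\lambda$. There is a constant $C$, not depending on $a$, $x_0$ or $n$, such that
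\[
C^{-1}\N_n(a)\le\M_n(x)\le C\bigl(\N_n(a)+e^{-\lambda t_n}|x_0|\bigr).
\]
\end{lemma}

\begin{proof}
Fix $n$ and put $T_k=\sum_{j=k}^na_j$. The identity $T_k=x_n-x_{k-1}-\sum_{j=k}^n\gamma_jB_jx_{j-1}$ and \eqref{eq:pos} give the first inequality.

For some $\lambda'>\lambda$ and a suitable Euclidean norm, $|\Id+\gamma_kB_k|\le e^{-\lambda'\gamma_k}$ for all large $k$. The sequence $y_k=x_k+T_{k+1}$ satisfies $y_k=(\Id+\gamma_kB_k)y_{k-1}-\gamma_kB_kT_k$. Hence
\[
|y_k|\le Ce^{-\lambda't_k}|y_0|+C\sum_{j\le k}\gamma_je^{-\lambda'(t_k-t_j)}|T_j| .
\]
Since $\sum_{k\ge j}\gamma_ke^{-(\lambda'-\lambda)(t_k-t_j)}\le C$, we get $\M_n(y)\le C(e^{-\lambda t_n}|y_0|+\N_n(a))$. Finally $\M_n(x)\le\M_n(y)+\N_n(a)$ and $e^{-\lambda t_n}|T_1|\le C\N_n(a)$.
\end{proof}

\begin{lemma}\label{le:window}
Let $\gamma_j\le1/2$ for $j>m$, and let the events $E_l$ and the numbers $\beta_k$ be nonincreasing. Suppose that $\E[\un_{E_l}|\sum_{j=k+1}^la_j|]\le\beta_k$ for all windows $(k,l]\subset(m,n]$. Then
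\[
\E\bigl[\un_{E_n}\N_n(\{a_j\un_{j>m}\})\bigr]\le C\sum_{k\le n}\alpha_{k,n}(1+t_n-t_k)\,\beta_{m\vee(k-1)} .
\]
The right side is at most $C\beta_m$, and it tends to $0$ if $\beta_k\to0$. The terms $j\le m$ add only $O(e^{-\lambda t_n})$ to $\N_n(a)$, almost surely.
\end{lemma}

\begin{proof}
The interval $(m\vee(k-1),n]$ is a union of at most $C(1+t_n-t_k)$ windows. The coefficients $\alpha_{k,n}(1+t_n-t_k)$ have bounded sum and tend to $0$ for each fixed $k$.
\end{proof}

\begin{lemma}\label{le:frozen}
Assume K1 and K2, and let $\delta>0$. The following hold uniformly over weights with $|c_i-1|\le r_0$.
\begin{enumerate}[(a)]
\item There are $k$ and $\ell_1$ such that $\|P_1^\star\cdots P_k^\star\psi\|_V\le\delta$ whenever $|\psi|+\ell_1|\nabla\psi|\le V$ and $\pi(\psi(s,\cdot))=0$ for all $s$.
\item For every $\ell_0$ there is $k$ such that $\|P_1^\star\cdots P_k^\star\Delta_w\phi\|_V\le\delta$ whenever $|w|\le\ell_0$ and $|\phi|\le V$.
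\end{enumerate}
\end{lemma}

\begin{proof}
Start the frozen chain at $x$. In both cases we bound the function by $C\tau^kV(x)+\E_x[V(X_k)\chi]$ for a variable $0\le\chi\le2$. If $V(x)>R$, the expectation is at most $C(\tau^k+1/R)V(x)$. It is always at most $CV(x)\|\chi\|_2$. So it suffices, with $R$ and $k$ large, to make $\|\chi\|_2$ small uniformly on $\{V\le R\}$.

(a) Take $\chi=\min(2,|\sum_{i\le k}c_iY_i|/\ell_1)$, and choose $\ell_1$ after $k$.

(b) We use Mineka's splitting \cite{Lin}. Let $D=\lceil\ell_0/r_0\rceil$, $w'=w/D$ and $k=Jm_0$. Given $X_0,X_{m_0},\dots,X_k$, the sums of $c_jY_j$ over the $J$ blocks of length $m_0$ are independent, with laws $\nu_i$. Let $\nu_i'=\nu_i\wedge(\nu_i*\delta_{-w'})$. Then
\[
\nu_i\ge\nu_i'*\tfrac12(\delta_0+\delta_{w'}).
\]
By K2, the mass of $\nu'_i$ has mean at least $r_0/2$ in the stationary regime. Sample each block as a mixture of this component and its complement, and let $J'$ count the blocks that use the component.

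Conditionally on everything else, the total sum contains $w'$ times a binomial variable with parameters $(J',1/2)$. Shifting this binomial law by $D$ changes it by at most $\chi=\min(2,CD(1+J')^{-1/2})$ in total variation. This gives the required bound. By geometric ergodicity, $\E_xJ'\ge r_0J/2-CV(x)$ and $\operatorname{Var}_xJ'\le CJV(x)$. So $J'\to\infty$ in probability as $J\to\infty$, uniformly on $\{V\le R\}$.
\end{proof}

\end{document}
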